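\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\title{Sample complexity of quartet methods under coalescence and duplication: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound of Hill, Legried and Roch on the number of gene trees that ASTRAL-one needs to recover a species tree in the presence of gene duplication, loss and coalescence. A mixture representation of the ancestors of the sampled genes replaces their case analysis, and the quantitative estimate comes from a single event. We also show that the way the coalescent is conditioned at duplications matters: if it is conditioned once, jointly on sampled and unsampled copies, no such bound holds.
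\end{abstract}

\section{Introduction}

The history of a gene need not agree with the history of the species that carry it. Two common causes are incomplete lineage sorting, modeled by the multispecies coalescent~\cite{RY03}, and gene duplication and loss, modeled by a branching process~\cite{ALS09}. Quartet methods such as ASTRAL~\cite{MRB14} address this by looking for the species tree that agrees best with the four-leaf subtrees of many gene trees.

Under the coalescent alone, the likeliest unrooted gene tree on four species is the species tree~\cite{ADR11}, and Shekhar, Roch and Mirarab~\cite{SRM18} derived from this the sample complexity of ASTRAL. Under duplication and loss alone, Legried, Molloy, Warnow and Roch~\cite{LMWR21} proved the analogous quartet inequality for uniformly sampled gene copies. For the DLCoal model~\cite{RK12}, which combines the two processes, Markin and Eulenstein~\cite{ME21} gave a consistency proof, and Hill, Legried and Roch~\cite{HLR22} bounded the sample complexity. Both papers list the ways in which the sampled copies can share ancestors at a speciation. In~\cite{HLR22} there are fifteen configurations for a balanced quartet and five for a caterpillar. Their probabilities are computed and compared, and a further analysis makes the comparison quantitative.

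In this paper we prove the bound of~\cite{HLR22} without listing configurations. The ancestors of the copies sampled from two sister species behave as if a coin decided whether they are \emph{equal} or \emph{independent and uniform}. Equal ancestors can only favor the true quartet, and independent uniform ancestors favor no quartet. So no signal has to be offset, and it is enough to collect the signal from gene families that have exactly one copy at each vertex of the species quartet.

Several ingredients are borrowed. Conditioning at a speciation and the collision bound~\eqref{eq:collision} come from~\cite{LMWR21}. Our mixture is a probabilistic counterpart of the linear minimization over collision probabilities used for duplication and loss alone in~\cite{LMWR21,Leg23}. Lemma~\ref{lem:sign}(b) is a weak form of a lemma in~\cite{ME21}, which we prove by the symmetry argument familiar from~\cite{ADR11,HLR22}. The final concentration step follows~\cite{SRM18}. To our knowledge, the use of the mixture and the reduction to one event are new.

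One qualification is needed. The description of the model in~\cite{HLR22} leaves open how the coalescent is conditioned at duplications. We prove the theorem when the conditioning is done edge by edge, and also when it is done on the four sampled lineages, as in~\cite{ME21}. For the remaining reading, a joint conditioning of all lineages as in~\cite{RK12}, we show that the theorem is false.

Section~\ref{sec:background} contains the definitions and statements. The whole proof of the bound is in Sections~\ref{sec:first} and~\ref{sec:sample}. The counterexample, which that proof does not use, is in Section~\ref{sec:joint}.

\section{Background and main results}\label{sec:background}

\subsection{Problem and model}

The species tree $T$ is rooted and binary, with $n\ge4$ leaves and possibly a stem edge below its root. Its edges have length at least $f>0$ in coalescent units, and its leaves are within distance $\Delta$ of the root. We observe $k$ independent gene trees without error and seek the unrooted topology of $T$.

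\paragraph{Model} Each gene tree is produced in two stages.
\begin{enumerate}
\item \textit{Locus tree.} One gene copy starts at the root of $T$. Moving down, copies independently duplicate at rate $\lambda\ge0$, are lost at rate $\mu\ge0$, and pass to both sides of each speciation. At a duplication, one of the two new edges is chosen uniformly and marked as the \emph{daughter}; the other is the \emph{mother}. Copies without living descendants are then pruned. Marks on the remaining edges are kept, and so are vertices of degree two.
\item \textit{Gene tree.} One lineage starts at each leaf of the locus tree and moves up. On each edge, the lineages that entered it follow Kingman's coalescent~\cite{Kin82}, in which each pair merges at rate one. On a daughter edge, this coalescent is conditioned to end with a single lineage. Lineages that reach the root keep merging until one is left.
\end{enumerate}
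This is the procedure of~\cite[Section 2.1]{HLR22}, read edge by edge. We call it the \emph{edgewise rule}. One can instead run the ordinary coalescent up the locus tree and condition once on the event that at most one lineage leaves each daughter edge. Doing this for four sampled lineages gives the \emph{quartetwise rule}. This is the quartet law computed in~\cite[Section 3]{ME21}, and the case analysis of~\cite{HLR22} likewise follows only the four sampled lineages. Doing it for all lineages gives the \emph{joint rule} of~\cite{RK12}.

\paragraph{Species tree estimation method} In each gene tree, ASTRAL-one keeps one copy from every species present, chosen independently and uniformly. A candidate species tree earns a point for each gene tree and each set of four species, all present in it, on which the two unrooted topologies agree. The exact version returns a candidate with the highest score.

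\subsection{Statement of main results}

As in~\cite{HLR22}, assume $\lambda\ne\mu$. Write
\[
\gamma=1-e^{-f},\qquad \kappa=|\mu-\lambda|,\qquad \rho=\frac{\min\{\lambda,\mu\}}{\max\{\lambda,\mu\}}.
\]

\begin{theorem}[Sample complexity of ASTRAL-one]\label{thm:main}
Suppose the gene trees are i.i.d.\ and that either they follow the edgewise rule or each sampled quartet follows the quartetwise rule. For $\epsilon\in(0,1)$, exact ASTRAL-one returns $T$ with probability at least $1-\epsilon$ whenever
\begin{equation}\label{eq:main}
k\ \ge\ \frac{8}{\gamma^2}\,\frac{e^{8\kappa\Delta}}{(1-\rho)^{28}}\,\log\frac n\epsilon .
\end{equation}
\end{theorem}

For $f\le1$ we have $\gamma\ge f/2$, so this is~\cite[Theorem 1]{HLR22} with the constants $C=28$ and $C'=32$. For general $f$, the proof in~\cite{HLR22} also ends with the factor $\gamma^{-2}$. Writing $f^{-2}$ in its place presupposes that $f$ is bounded. Indeed, multiplying all lengths by $s\to\infty$ and dividing both rates by $s$ would send such a bound to zero, without changing the probability that a gene family dies out.

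The next result shows that the joint rule cannot be added to Theorem~\ref{thm:main}.

\begin{theorem}[Inconsistency under the joint rule]\label{thm:joint}
Under the joint rule, there are an ultrametric species tree $T$ with five leaves and rates $\lambda\neq\mu$ for which the probability that exact ASTRAL-one returns $T$ tends to $0$ as $k\to\infty$.
\end{theorem}

\section{First step: a gap between quartet probabilities}\label{sec:first}

Fix four species. Name them so that the rooted tree that $T$ induces on them is $((A,B),(C,D))$, the balanced case, or $(((A,B),C),D)$, the caterpillar case. Let $U$ be the most recent common ancestor of $A,B$, and let $R$ be that of $A,B,C$. The path from $U$ to $R$ has length at least $f$.

Let $\mathcal S$ be the event that all four species have a copy. On $\mathcal S$, let $a,b,c,d$ be the sampled copies and $q$ their unrooted topology in the gene tree. Put
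\[
Z=\mathbf 1\{q=ab|cd\}-\mathbf 1\{q=ac|bd\},
\]
with $Z=0$ off $\mathcal S$. Exchanging the names $A$ and $B$ exchanges the two false topologies, so it suffices to study this one difference. Let $\mathcal O\subseteq\mathcal S$ be the event that, before pruning, there is exactly one copy at each of the four leaves and three branching vertices of the induced tree.

\begin{prop}[Quartet gap]\label{prop:gap}
Under the edgewise or the quartetwise rule, $\E[Z]\ge\gamma\,\P[\mathcal O]$.
\end{prop}

\subsection{Two properties of the coalescent}

\begin{lemma}\label{lem:coal}
Fix the locus tree and the sample. Under either rule, the four lineages have the following properties.
\begin{itemize}
\item[(a)] Given that they reach specified vertices, none strictly above another, without merging, the law of their later mergers depends only on those vertices and on the marked paths from them to the root. It does not depend on the names of the lineages.
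\item[(b)] If two of them meet and then share a path of length at least $f$ that the others do not enter, they merge on it with probability at least $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Both properties hold for the ordinary coalescent. In Kingman's coalescent the order of the mergers is independent of their times, and a subset of the lineages again follows Kingman's coalescent~\cite{Kin82}. Under the edgewise rule, the four lineages therefore merge as in an ordinary coalescent whose daughter edges have infinite length. This gives (a) and (b).

Under the quartetwise rule, we condition the ordinary coalescent on an event $\mathcal E$ that is an intersection of one constraint per daughter edge. No constraint involves names, so (a) is preserved. Let $\mathcal M$ be the merger in (b). If the path contains a daughter edge, then $\mathcal E$ implies $\mathcal M$. Otherwise, above the path, the process given $\mathcal M$ is the process given $\mathcal M^c$ with one lineage deleted. Deleting a lineage violates no constraint, so $\P[\mathcal E\mid\mathcal M]\ge\P[\mathcal E\mid\mathcal M^c]$. Hence $\P[\mathcal M\mid\mathcal E]\ge\P[\mathcal M]\ge\gamma$.
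\end{proof}

\subsection{Ancestral copies}

Let $\mathcal H$ be the unpruned history of duplications, losses and marks everywhere except below $R$. In the caterpillar case, include the choice of $d$ in $\mathcal H$. Write $\P'=\P[\,\cdot\mid\mathcal H,\mathcal S]$. Number the copies at $R$ as $1,\dots,I$, using $\mathcal H$ only, and let $i_x$ be the ancestor of $x$ among them. The vector of \emph{labels} is $\mathbf i=(i_a,i_b,i_c,i_d)$ in the balanced case and $\mathbf i=(i_a,i_b,i_c)$ in the caterpillar case.

\begin{lemma}[Mixture representation]\label{lem:mix}
Under $\P'$, the pair $(i_a,i_b)$ is independent of the remaining labels. Its law is a mixture of the uniform law on $\{1,\dots,I\}^2$ and the uniform law on the diagonal. The law of $(i_c,i_d)$ is also such a mixture in the balanced case, and $i_c$ is uniform in the caterpillar case.
\end{lemma}

\begin{proof}
Given $\mathcal H$, the two sides of $R$ evolve independently, and on each side the $I$ copies have i.i.d.\ descendant histories. The event $\mathcal S$ imposes one condition on each side, and each condition is symmetric in the copies. So under $\P'$ the sides are independent, and the law of the labels from either side is invariant under permutations of $\{1,\dots,I\}$. In particular, each label is uniform.

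The same reasoning applies at $U$. Given also the history from $R$ to $U$, the ancestors of $a$ and $b$ at $U$ are independent and uniform. Thus $i_a$ and $i_b$ are conditionally i.i.d., with some law $(\pi_j)$, and by Cauchy--Schwarz
\begin{equation}\label{eq:collision}
\P'[i_a=i_b]=\E'\Big[\sum_{j=1}^I\pi_j^2\Big]\ge\frac1I .
\end{equation}
By invariance, the law of $(i_a,i_b)$ gives a common mass $x$ to each diagonal point and a common mass $y$ to each other point (take $y=0$ if $I=1$). By~\eqref{eq:collision}, $x\ge I^{-2}\ge y$. The law is therefore the stated mixture, with weights $I^2y$ and $I(x-y)$. In the balanced case, the same argument applies to $(i_c,i_d)$.
\end{proof}

\subsection{Coalescence above $R$}

Let $g(\mathbf i)$ be the mean of $Z$ when the lineages start, unmerged, from the copies $\mathbf i$ at $R$. In the caterpillar case, $d$ starts from its leaf. By Lemma~\ref{lem:coal}(a), the function $g$ is determined by $\mathcal H$.

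\begin{lemma}\label{lem:sign}
(a) Exchanging $i_b$ and $i_c$ changes the sign of $g$.
(b) We have $g\ge0$ if $i_a=i_b$ or, in the balanced case, if $i_c=i_d$.
\end{lemma}

\begin{proof}
Exchanging the names $b$ and $c$, or the names $a$ and $d$, turns $Z$ into $-Z$. With Lemma~\ref{lem:coal}(a), this proves (a).

Suppose $i_a=i_b$. Let $z$ be the lowest vertex on the path from this copy to the root that is also on the path of $c$ or of $d$. Below $z$, the only possible mergers are $a$ with $b$ and $c$ with $d$, and either one forces $Z=1$. If neither occurs, then $a$, $b$ and at least one of $c,d$ arrive at $z$ unmerged. One of the two exchanges above then preserves the conditional law, so $Z$ has conditional mean zero. Hence $g\ge0$. The case $i_c=i_d$ is symmetric.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

\begin{proof}
On $\mathcal S$, let $m$ be the probability, given the duplication and loss history and the sample, that two of the four lineages merge below $R$. Such a merger joins $a$ with $b$ or $c$ with $d$, and so forces $Z=1$. By Lemma~\ref{lem:coal}(a), the conditional mean of $Z$ is $m+(1-m)g(\mathbf i)$. Therefore
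\begin{equation}\label{eq:split}
\E[Z]=\E\big[g(\mathbf i)\,\mathbf 1_{\mathcal S}\big]+\E\big[m\,(1-g(\mathbf i))\,\mathbf 1_{\mathcal S}\big].
\end{equation}

By Lemma~\ref{lem:mix}, the law of $\mathbf i$ under $\P'$ is a mixture of at most four laws. Under one of them the labels are i.i.d.\ uniform, and $g$ has mean zero by Lemma~\ref{lem:sign}(a). Under each of the others, $i_a=i_b$ or $i_c=i_d$, and $g\ge0$ by Lemma~\ref{lem:sign}(b). So $\E'[g(\mathbf i)]\ge0$, and the first term of~\eqref{eq:split} is nonnegative.

The integrand in the second term is nonnegative because $g\le1$. On $\mathcal O$ we have $I=1$, so $g=0$ by Lemma~\ref{lem:sign}(a). Also on $\mathcal O$, the lineages $a$ and $b$ share the path from $U$ to $R$, so $m\ge\gamma$ by Lemma~\ref{lem:coal}(b). The second term is thus at least $\gamma\,\P[\mathcal O]$.
\end{proof}

\section{Proof of the sample complexity bound}\label{sec:sample}

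\subsection{The single-copy event}

\begin{lemma}\label{lem:one}
We have $\P[\mathcal O]\ge(1-\rho)^{14}e^{-4\kappa\Delta}$.
\end{lemma}

\begin{proof}
By Kendall's formula~\cite{Ken48}, a linear birth--death process started from one individual has exactly one individual at time $t$ with probability
\[
\frac{(\lambda-\mu)^2e^{-(\lambda-\mu)t}}{(\lambda-\mu e^{-(\lambda-\mu)t})^2}
=\frac{(1-\rho)^2e^{-\kappa t}}{(1-\rho e^{-\kappa t})^2}
\ge(1-\rho)^2e^{-\kappa t}.
\]
The three branching vertices cut the union of the paths from the root of $T$ to $A,B,C,D$ into seven segments, the top one possibly of length zero. Their total length is at most $4\Delta$. By the Markov property, $\P[\mathcal O]$ is the product of the probability above over these segments.
\end{proof}

\subsection{Final analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\gamma(1-\rho)^{14}e^{-4\kappa\Delta}$, so that~\eqref{eq:main} reads $k\ge8\delta^{-2}\log(n/\epsilon)$. Fix four species and one of their two false topologies. The corresponding variables $Z_1,\dots,Z_k$, one per gene tree, are i.i.d.\ in $[-1,1]$. Their mean is at least $\delta$ by Proposition~\ref{prop:gap} and Lemma~\ref{lem:one}. Hoeffding's inequality~\cite{Hoe63} gives
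\[
\P[Z_1+\dots+Z_k\le0]\le e^{-k\delta^2/2}\le(\epsilon/n)^4 .
\]
There are $2\binom n4\le n^4$ such sums. So with probability at least $1-\epsilon$, on every set of four species the true topology is observed strictly more often than each false one. Any other candidate tree differs from $T$ on some set of four species~\cite{SS03}, and then has a strictly lower score.
\end{proof}

\section{A counterexample under the joint rule}\label{sec:joint}

Under the joint rule, Lemma~\ref{lem:coal}(a) holds for the collection of all lineages, by the same proof as for the quartetwise rule. In particular, lineages that arrive at the same vertex are exchangeable. It fails for the four sampled lineages alone, because the number of unsampled lineages changes the effect of the conditioning. The symmetries in~\cite[Lemmas 5(a) and 11]{HLR22} rely on the same property. We now show that its failure can reverse the quartet inequality.

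\begin{proof}[Proof of Theorem~\ref{thm:joint}]
We start with a degenerate tree. Its root has two children: a leaf $D$ at distance $h+1$ and a vertex $R$ at distance $h$. Three edges of length $1$ leave $R$. They end at $A$, at $C$, and at a vertex from which $B$ and $B'$ hang by edges of length zero. Set $\mu=1$. We claim that $\E[Z]<0$ for the species $A,B,C,D$ if $h$, and then $\lambda$, are small enough. We use the notation of the caterpillar case. The labels $i_a,i_b,i_c$ now come from three different sides of $R$, so they are i.i.d.\ uniform under $\P'$.

\emph{Terms that cancel.} If the three labels are equal, $Z$ has conditional mean zero. Otherwise $a,b,c$ first come together at a duplication $v$ above $R$, which two of them, the \emph{pair}, reach through the same edge. Let $p$ be the probability, given the history and the sample, that the pair merges below $v$. By exchangeability at $v$, the conditional mean of $Z$ is $p$, $-p$ or $0$ according as the pair is $ab$, $ac$ or $bc$.

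If the common path of the pair below $v$ contains a daughter edge, then $p=1$. If there is no daughter edge on that path or above $v$, then $p=1-e^{-\ell}$, where $\ell$ is the length of the path. In both cases $p$ is determined by $\mathcal H$ and the labels, and these contributions to $\E[Z]$ cancel on exchanging $i_b$ and $i_c$.

\emph{The remaining term.} In the remaining case, $v$ lies below the daughter edge of another duplication $w$. Histories with three or more duplications have probability $O(\lambda^3)$. So suppose that $v$ and $w$ are the only ones, at heights $s$ and $s+u\le h$ above $R$. Give the numbers $1$ and $2$ to the copies at $R$ below the mother and daughter edges of $v$, respectively. We must compare the equally likely label vectors $(1,1,2)$ and $(1,2,1)$.

Given $(1,1,2)$, copy $1$ is lost on the way to $C$ with some probability $r>0$. Given $(1,2,1)$, it is lost on the way to $B$ with the same probability $r$. If it is not lost, $p$ is the same in the two cases, by exchangeability at $R$. If it is lost, then in the case $(1,2,1)$ exactly two lineages enter copy $1$ at $R$, those from $A$ and $C$. In the case $(1,1,2)$ either two or three enter, depending on whether those from $B$ and $B'$ have merged, and three has positive probability. Let $p_j$ be the probability that the pair merges below $v$ given that $j$ lineages enter. It suffices to show that $p_3<p_2$ for all $s,u>0$ with $s+u\le h$. For then, integrating over the two duplications, $\E[Z]=-\beta\lambda^2+O(\lambda^3)$ with $\beta>0$.

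One further lineage arrives at $v$, and all lineages are conditioned to merge by $w$. An ordinary coalescent with at most four lineages performs exactly a prescribed sequence of $j$ mergers in time $t\le h$ with probability $(1+O(h))\,t^j/j!$. There are $3$ sequences that reduce three lineages to one, and $18$ that reduce four to one. Summing over the mergers below $v$ gives, uniformly in $s$ and $u$,
\begin{align*}
\frac{1-p_2}{p_2}&=(1+O(h))\,\frac{3u^2/2}{su}=(1+O(h))\,\frac{3u}{2s},\\
\frac{1-p_3}{p_3}&=(1+O(h))\,\frac{18u^3/6+2s\cdot3u^2/2}{s\cdot3u^2/2+(3s^2/2)\,u}=(1+O(h))\,\frac{2u}{s}.
\end{align*}
So $p_3<p_2$ when $h$ is small, which proves the claim.

\emph{Resolving the tree.} Insert an edge of length $\eta$ below $R$ and above $A,B,B'$. Give $B$ and $B'$ pendant edges of length $\eta$, and lengthen the edges to $A,C,D$ by $\eta,2\eta,2\eta$. The result is an ultrametric binary tree $T=(((A,(B,B')),C),D)$. With probability $1-O(\eta)$ no duplication or loss occurs on the added pieces, and for a fixed history the law of the gene tree topology is continuous in the edge lengths. Hence $\E[Z]<0$ still holds for small $\eta>0$.

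The tree $T'=(((A,C),(B,B')),D)$ differs from $T$ only on $\{A,B,C,D\}$ and $\{A,B',C,D\}$. By symmetry between $B$ and $B'$, its expected score per gene exceeds that of $T$ by $-2\E[Z]>0$. The law of large numbers completes the proof.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} uses the coalescent only through Lemma~\ref{lem:coal}, and the values of the rates only through $\P[\mathcal O]$. For instance, it extends to the critical case $\lambda=\mu$. There Kendall's probability is $(1+\lambda t)^{-2}$, so $k\ge8\gamma^{-2}(1+\lambda\Delta)^{28}\log(n/\epsilon)$ gene trees suffice.

We have not tried to optimize the exponents. Sharper bounds would have to use the first term of~\eqref{eq:split}, or the histories outside $\mathcal O$, both of which we discarded. It would also be interesting to know how large the bias under the joint rule can be, and which summary methods are consistent under that rule.

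\end{document}
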